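# Lifetime of perturbed quantum many-body scar towers at typical couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tower of exact quantum many-body scars supports oscillations that never decay. Lin, Chandran, and Motrunich proved that under a perturbation of strength $\lambda$ they last at least a time of order $\lambda^{-1/(d+1)}$ in $d$ dimensions. We consider towers spanned by product states, including that of the spin-1 XY model, under an arbitrary periodic local perturbation. For typical values of one coupling that leaves the tower unchanged, we prove a lifetime of at least $\lambda^{-4/5}$ in $d=1$, $[\lambda^2\ln(1/\lambda)]^{-1/3}$ in $d=2$, and $\lambda^{-2/(d+1)}$ in $d\ge3$. We also prove that $4/5$ is optimal, using a translation-invariant ladder in which slow magnons turn into growing bubbles. This ladder violates a recently proposed general bound $\lambda^{-1}$ for one-dimensional towers.

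## I. Introduction

Most highly excited eigenstates of an interacting Hamiltonian look thermal to local probes. Quantum many-body scars are the rare exceptions, and they came to attention through long-lived oscillations in Rydberg arrays [1,2]. Many models are now known to contain an exact tower of equally spaced scars, whose superpositions oscillate forever [3–5]. Such towers require fine tuning, so their relevance depends on how long they outlast a perturbation.

Lin, Chandran, and Motrunich [6] answered this with the Lieb-Robinson bound. A local observable deviates from its unperturbed value by at most $O(\lambda t^{d+1})$, which gives a lifetime $t^*\gtrsim\lambda^{-1/(d+1)}$ (see also Ref. [7]). They suspected that the true lifetime is longer, and asked whether golden-rule reasoning applies to scars. Small-system numerics for the spin-1 XY chain have been read both as $\lambda^{-2}$ [6,8] and as $\lambda^{-1}$ [9]. Mao, Sun, and You [9] put forward the general bound $t^*\gtrsim\lambda^{-1/d}$ for towers with a restricted spectrum-generating algebra. Much longer times are known under gap or metastability assumptions [10], which we do not make.

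Here we obtain golden-rule bounds for towers spanned by product states. The exponents $\kappa$ in $t^*\gtrsim\lambda^{-\kappa}$ compare as follows.

| | Ref. [6] | Stated in Ref. [9] | This work (typical couplings) |
|---|---|---|---|
| $d=1$ | $1/2$ | $1$ (disproved below) | $4/5$ (optimal) |
| $d=2$ | $1/3$ | $1/2$ | $2/3$, up to a logarithm |
| $d\ge3$ | $1/(d+1)$ | $1/d$ | $2/(d+1)$ |

A heuristic picture explains these values. A tower carries slow long-wavelength magnons [11–13]. If they are damped at a rate $k^2$, the perturbation creates a density
$$\lambda^2t\int \frac{d^dk}{k^2+1/t}$$
of them by time $t$. Each can seed a defect that spreads over a volume $t^d$. In one dimension the integral grows as $\sqrt t$, and the scar is lost when $\lambda^2t^{5/2}\sim1$. The erosion of scars by spreading defects has been discussed for perturbed initial states in Refs. [14,15]. Our proofs do not assume this picture.

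Section II defines the models. Section III proves the lower bound, and Sec. IV proves its optimality in one dimension. Section V discusses what remains open. Appendix A treats the spin-1 XY model, and Appendix B contains the one-pair estimates for the ladder.

## II. Model

### A. Towers spanned by product states

Sites are labeled $(x,a)$, where $x\in\mathbb Z^d$ and $a$ runs over finitely many legs. A single leg is the usual case. Each site of leg $a$ has a finite-dimensional Hilbert space with a distinguished subspace $\mathcal S_a$, whose projector is $P_a$. The scar subspace is spanned by the product states
$$|u\rangle=\bigotimes_{x,a}|u_a\rangle,\qquad u_a\in\mathcal S_a,\quad \|u_a\|=1 .$$

We call a one-site state in $\mathcal S_a^\perp$ a *hole* and let $N_h$ count holes. For a nearest-neighbor bond $e$ within leg $a$, let $\Pi_e$ project onto the antisymmetric subspace of $\mathcal S_a\otimes\mathcal S_a$. The unperturbed Hamiltonian is
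$$H_0=K+\mu N+F,\qquad N=N_h+\sum_e\Pi_e .\tag{1}$$
Here $K$ is any spatially periodic finite-range Hamiltonian whose local terms annihilate every $|u\rangle$. The term $F=\sum_{x,a}F_a$ is a uniform on-site field with $[F_a,P_a]=0$. Under $H_0$, the state $|u\rangle$ simply precesses as $u_a\to e^{-iF_at}u_a$.

This is the standard embedding construction [3,4]. Since $N$ is itself an admissible contribution to $K$, every Hamiltonian of this kind lies on a line of the form (1). We require neither $\mu>0$ nor large $|\mu|$.

### B. Spin-1 XY model

The model of Schecter and Iadecola [5] is
$$H_0=\sum_{\{x,y\}}J_{x-y}(S^x_xS^x_y+S^y_xS^y_y)+h\sum_xS^z_x+D\sum_x(S^z_x)^2 .\tag{2}$$
We assume that $J$ has finite range, connects only opposite sublattices, and is nonzero on all nearest-neighbor bonds. This includes the chain with first- and third-neighbor couplings studied in Refs. [6,9]. The tower is spanned by the states
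$$|u\rangle=\bigotimes_x\big(u_+|+\rangle+(-1)^{x_1+\dots+x_d}u_-|-\rangle\big).$$
For this model we add no exchange term. The anisotropy $D$ plays the role of $\mu$.

### C. Quench

Let $H=H_0+\lambda V$, where $V$ is any periodic finite-range Hamiltonian. For a local observable $m$ in the infinite system, define
$$\Delta(t)=\langle u|e^{iHt}me^{-iHt}|u\rangle-\langle u|e^{iH_0t}me^{-iH_0t}|u\rangle .$$
Fix a bounded interval $I$ of couplings. The lifetime $t^*$ is the first time at which the root mean square of $\Delta(t)$ over $I$ reaches a fixed small threshold. The nonthermal oscillation is intact until then.

## III. Slow thermalization of local observables

Set $g_1(T)=\sqrt T$, $g_2(T)=\ln(e+T)$, and $g_d(T)=1$ for $d\ge3$.

**Theorem 1.** *For the model (1) there is a constant $C$, independent of $u$, such that for all $0<\lambda\le1/e$ and $T\ge\ln(1/\lambda)$,*
$$\sup_{0\le t\le T}\int_I|\Delta(t)|^2d\mu\le C\lambda^2T^{d+1}g_d(T),\tag{3}$$
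$$\int_I\sup_{0\le t\le T}|\Delta(t)|^2d\mu\le C\lambda^2T^{d+1}g_d(T)\ln^2(e+T).\tag{4}$$

**Theorem 2.** *The same bounds hold for the spin-1 XY model (2), with $D$ in place of $\mu$.*

Equation (3) gives the lifetimes stated in the abstract. We prove Theorem 1 here and Theorem 2 in Appendix A. Below, $C$ and $c$ are positive constants independent of $\lambda$, $T$, $u$, and $\mu\in I$. We may assume $\lambda^2T^{d+1}\le1$, since otherwise the bounds are trivial.

### A. Finite region and comoving frame

We use the following standard consequence of the Lieb-Robinson bound [16]. There is a $C_0$ such that, for $t\le T$, the expectation of $e^{iHt}me^{-iHt}$ in $|u\rangle$ changes by at most $Ce^{-T}$ when $\mathbb Z^d$ is replaced by a torus of side $L\ge C_0T$. We take $C_0$ large and choose $L\in[C_0T,2C_0T]$ compatible with the periods. The error is then at most $C\lambda$.

Part of $V$ merely rotates the state within the tower, and we remove this part first. Take the terms of $V$ that touch $(x,a)$ and form their expectation in $|u\rangle$ on all other sites. Call the resulting one-site operator $v_{x,a}(u)$, and let $\bar v_a(u)$ be its average over a unit cell. Define one-site unitaries by
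$$i\dot U_a=\big[F_a+\lambda P_a\bar v_a(u(t))P_a\big]U_a,\qquad u_a(t)=U_a(t)u_a,\qquad U_a(0)=1 .$$
They commute with $P_a$, do not depend on $\mu$, and satisfy $\|U_a(t)-e^{-iF_at}\|\le C\lambda t$.

The product $\mathcal U=\bigotimes_{x,a}U_a$ commutes with $N_h$ and with each $\Pi_e$. In the frame moving with $\mathcal U$, the Hamiltonian is, up to a scalar,
$$\tilde H(t)=\tilde K(t)+\mu N+\lambda W(t),$$
$$\tilde K=\mathcal U^\dagger K\mathcal U,\qquad W=\mathcal U^\dagger\Big(V-\sum_{x,a}P_a\bar v_aP_a\Big)\mathcal U-\text{const}.$$
We choose the constant so that every local term of $W$ has zero expectation in $|u\rangle$. These terms and their time derivatives are uniformly bounded. The local terms of $\tilde K$ annihilate $|u\rangle$.

Let $\mathcal V_\mu(t,s)$ be the propagator of $\tilde H$, and put $\delta(t)=\|\mathcal V_\mu(t,0)|u\rangle-|u\rangle\|$. Then
$$|\Delta(t)|\le2\|m\|\,\delta(t)+C\lambda T .\tag{5}$$
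For any trial vector $\Psi(t)$ with residual $r=(\tilde H-i\partial_t)\Psi$, Duhamel's formula gives
$$\|\mathcal V_\mu(t,0)\Psi(0)-\Psi(t)\|=\Big\|\int_0^t\mathcal V_\mu(t,s)r(s)\,ds\Big\| .\tag{6}$$
For $\Psi=|u\rangle$, the residual is $\lambda W(t)|u\rangle$.

### B. Averaging over the coupling

The triangle inequality bounds (6) by a quantity linear in $t$. Averaging over $\mu$ replaces $t$ by $\sqrt t$. The next lemma is a time-dependent form of spectral averaging [17], proved with Lloyd's Cauchy average [18].

**Lemma 1.** *Let $A(t)$ be Hermitian and $N\ge0$ on a finite-dimensional space, and let $\mathcal V_\mu$ be the propagator of $A(t)+\mu N$. Suppose $A(t)$ and $f(t)$ are continuous and independent of $\mu$, and that $|\langle f(t)|\phi\rangle|^2\le\alpha\langle\phi|N|\phi\rangle$ for all $t$ and $\phi$. Then*
$$\int_{\mathbb R}d\mu\,\Big\|\int_0^t\mathcal V_\mu(t,s)f(s)\,ds\Big\|^2\le2\pi\alpha t .$$

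*Proof.* The squared norm equals
$$2\,\mathrm{Re}\int_0^tds\int_0^sds'\,\langle f(s)|\mathcal V_\mu(s,s')|f(s')\rangle .$$
Let $X$ be its average with weight $\gamma/[\pi(\mu^2+\gamma^2)]$. For $s\ge s'$, the propagator is analytic in $\mu$ and is a contraction when $\mathrm{Im}\,\mu\le0$. Its average is therefore its value at $\mu=-i\gamma$. Thus
$$X=2\,\mathrm{Re}\int_0^t\langle f|\phi\rangle\,ds,\qquad\text{where}\quad\dot\phi=(-iA-\gamma N)\phi+f,\quad\phi(0)=0 .$$
Integrating $d\|\phi\|^2/ds$ gives $X=\|\phi(t)\|^2+2\gamma Y$, with $Y=\int_0^t\langle\phi|N|\phi\rangle ds$. The hypothesis gives $X\le2\sqrt{\alpha tY}$. Together these imply $X\le2\alpha t/\gamma$. Multiply by $\pi\gamma$ and let $\gamma\to\infty$, using monotone convergence. ∎

### C. Spreading out a magnon

Since $N$ is gapless, $W|u\rangle$ does not satisfy the hypothesis of Lemma 1 with a useful $\alpha$. We therefore split off a small remainder.

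Choose on each leg an orthonormal basis consisting of $u_a$, further vectors in $\mathcal S_a$ called *magnons*, and holes. Magnons and holes are the excitations.

**Lemma 2.** *There is a decomposition, independent of $\mu$,*
$$W(t)|u\rangle=\xi+\sum_e\Pi_e\chi_e+\rho .$$
*Every configuration in $\xi$ contains a hole. Each $\chi_e$ has no holes and at most $C$ magnons. Moreover,*
$$\|\xi\|^2\le CL^d,\qquad\sum_e\big(\|\chi_e\|^2+\|\dot\chi_e\|^2\big)\le CL^dg_d(T),\qquad\|\rho\|^2\le \frac{CL^dg_d(T)}{T}.$$

*Proof.* Expand $W|u\rangle=\sum_A\sum_xc_{A,x}(t)|A+x\rangle$. Here $A$ runs over a fixed finite family of nonempty clusters of excitations, and $A+x$ is a translate. The coefficients and their derivatives are bounded, so it suffices to treat each kind of cluster separately.

Clusters containing a hole form $\xi$.

For single magnons, the definition of $\bar v_a$ makes the amplitudes of each magnon type sum to zero over every unit cell. This part is thus a bounded combination of differences $|x\rangle-|x'\rangle=2\Pi_{(x,x')}|x\rangle$ across bonds inside the cells. It contributes at most $CL^d$ to the sum over $e$.

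Now let $A$ consist of two or more magnons. Put $\ell=\lceil\sqrt T\rceil$ and $Q=\{0,\dots,\ell-1\}^d$. We need a flow $\theta$ on the edges of $Q$ that carries a unit mass from the origin to the uniform distribution, with
$$\sum\theta^2\le Cg_d(T).$$
This is the flow lemma used for exclusion processes [19]. To obtain it, send mass $\ell^{-d}$ to each $z\in Q$ along a monotone path within bounded distance of the segment $[0,z]$. An edge at distance $j$ from the origin is used only by points $z$ in a cone of angle $O(1/(1+j))$, so it carries at most $C(1+j)^{1-d}$. Hence $\sum\theta^2\le C\sum_{j\le d\ell}(1+j)^{1-d}$, as required.

Choose a magnon of $A$ whose position $y$ is lexicographically largest. The cube $y+Q$ contains no other magnon on its leg. Let $A_z$ be $A$ with that magnon moved to $y+z$. Then
$$|A\rangle=\ell^{-d}\sum_{z\in Q}|A_z\rangle+2\sum_{(z,z')}\theta(z,z')\,\Pi_{(y+z,y+z')}|A_z\rangle .$$
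Translate this identity by $x$, multiply by $c_{A,x}$, and sum over $x$. The first term defines $\rho$, and the second defines the $\chi_e$.

The unmoved magnons record the value of $x$. For a fixed bond $e$, the contributions of different $x$ to $\chi_e$ are therefore orthogonal. This gives $\sum_e\|\chi_e\|^2\le CL^d\sum\theta^2$, and likewise for $\dot\chi_e$.

A configuration arises from at most $|A|$ pairs $(x,z)$, since choosing which magnon was moved determines both. Hence $\|\rho\|^2\le CL^d\ell^{-d}$. Finally, $\ell^{-d}\le Cg_d(T)/T$ in every dimension. ∎

### D. Bound on the thermalization time

By the Cauchy-Schwarz inequality, $f=\xi+\sum_e\Pi_e\chi_e$ satisfies the hypothesis of Lemma 1 with $\alpha=CL^dg_d(T)$. We bound the contribution of $\rho$ to (6) by the triangle inequality. For $t\le T$ this gives
$$\int_I\delta(t)^2d\mu\le C\lambda^2\big(\alpha T+T^2\sup_s\|\rho(s)\|^2\big)\le C\lambda^2T^{d+1}g_d(T).$$
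With (5), this proves (3).

For (4) we use the Rademacher-Menshov argument. By unitarity, it suffices to bound $\int_0^t\mathcal V_\mu(0,s)f(s)\,ds$, which is additive over time intervals. The interval $[0,\lfloor t\rfloor]$ is a union of dyadic intervals, at most one from each of $n\le C\ln(e+T)$ scales. The squared norm of the integral over it is thus at most $n$ times the sum of the squared norms over all dyadic intervals in $[0,T]$.

Lemma 1 bounds the $\mu$-integral of that sum by $2\pi\alpha Tn$. The leftover interval has length below one and contributes at most $\sup_s\|f(s)\|^2\le CL^d$. The bound on $\rho$ is already uniform in $t$. This proves (4). ∎

We add three comments.

First, the theorems describe individual Hamiltonians. Take $T=\lambda^{-\kappa}$ with $\kappa<4/5$ in $d=1$, or $\kappa<2/(d+1)$ in $d\ge2$. The right side of (4) is then bounded by a positive power of $\lambda$. So $\Delta$ stays small up to time $T$ for all couplings outside a set whose measure vanishes as a power of $\lambda$. Integrating (4) against $d\lambda/\lambda$ gives a statement at fixed coupling: for almost every $\mu$, the values of $\lambda$ at which a given threshold is crossed before $\lambda^{-\kappa}$ have finite logarithmic measure.

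Second, the scar eigenstates are covered. At fixed filling, the local reduced states of the spin-1 XY tower converge to the average of $|u\rangle\langle u|$ over the relative phase of $u_\pm$. Since $\Delta$ is linear in the initial state, (3) and (4) hold for them too.

Third, the exceptional couplings may depend on $\lambda$ and $V$. The theorems do not certify one prescribed value of $\mu$ or $D$.

## IV. Optimality in one dimension

### A. A ladder with growing bubbles

The upper leg has five states $0,1,\mathsf B,\mathsf L,\mathsf R$, with $\mathcal S=\mathrm{span}\{0,1,\mathsf B\}$. Thus $\mathsf L$ and $\mathsf R$ are holes. The lower leg has two states $0,1$, both in $\mathcal S$. With $|s\rangle=(|10\rangle-|01\rangle)/\sqrt2$, take on the upper leg
$$K=\sum_x\Big(|\mathsf{LR}\rangle\langle s|+|\mathsf{BR}\rangle\langle\mathsf R0|+\mathrm{H.c.}\Big)_{x,x+1}+\nu Z,$$
$$Z=\sum_xZ_x,\qquad Z_x=\big(|\mathsf R1\rangle\langle\mathsf R1|+|\mathsf{RL}\rangle\langle\mathsf{RL}|\big)_{x,x+1}.$$
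Every term annihilates every $|u\rangle$. The first turns a singlet into a pair of holes, as in the XY model. The second moves the right hole and leaves a trail of $\mathsf B$'s. The term $Z$ acts when this hole meets an obstacle.

We take $H_0=K+\mu N$ and
$$V=\sum_x\big(|11\rangle\langle00|+\mathrm{H.c.}\big)_{\text{rung }x}.$$
The initial state has all sites in $0$, and $m=|\mathsf B\rangle\langle\mathsf B|$ on the upper site at the origin.

For $|\mu|\le1/4$, this zero-energy eigenstate lies at a finite energy density from both spectral edges. Indeed, well-separated dimers $(|s\rangle\pm|\mathsf{LR}\rangle)/\sqrt2$ have mean energy $\pm1+7\mu/4$ each.

**Theorem 3.** *There are constants $\epsilon_0,c,C>0$ with the following property. Fix $0<\epsilon\le\epsilon_0$ and put $T=(\epsilon/\lambda^2)^{2/5}$. For all sufficiently small $\lambda$ and every $|\mu|\le1/4$,*
$$\frac1T\int_0^T\Delta(t)\,dt\ge c\epsilon\tag{7}$$
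*for all $\nu\in[0,1]$ outside a set of measure at most $C\epsilon$.*

We again work on a ring with $C_0T\le L\le2C_0T$. In this section the constants are also independent of $\epsilon$ and $\nu$.

### B. One pair of defects

Define an upper-leg *defect* $p=(x,n)$ as follows. For $n=0$ it is a $1$ at $x$. For $n\ge1$ it is a bubble $\mathsf L\mathsf B^{n-1}\mathsf R$ occupying $[x,x+n]$.

Consider configurations with $M$ disjoint defects on the upper leg, $M$ magnons on the lower leg, and $0$ elsewhere, for any $M\ge0$. They are orthonormal, and their span is invariant under $H$.

An isolated defect evolves under the operator
$$\begin{aligned}
(h\psi)(x,0)&=j(x)-j(x-1),\\
(h\psi)(x,1)&=2\mu\psi(x,1)+\psi(x,2)+\tfrac1{\sqrt2}[\psi(x,0)-\psi(x+1,0)],\\
(h\psi)(x,n)&=2\mu\psi(x,n)+\psi(x,n+1)+\psi(x,n-1),\qquad n\ge2,
\end{aligned}$$
where
$$j(x)=\tfrac\mu2[\psi(x,0)-\psi(x+1,0)]+\tfrac1{\sqrt2}\psi(x,1).$$
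We let $n$ range over all nonnegative integers here, although only $n<L$ fits on the ring. An isolated lower magnon evolves under $(h'\psi)(y)=\frac\mu2[2\psi(y)-\psi(y+1)-\psi(y-1)]$.

Define the pair amplitude $\psi(p;y)$ by
$$i\partial_t\psi=(h+h')\psi+\lambda\,\delta_{p,(y,0)},\qquad\psi|_{t=0}=0 .\tag{8}$$
It is invariant under simultaneous translation of $x$ and $y$, and it does not depend on $\nu$. Write $\nabla\psi(p;y)=\psi(p;y+1)-\psi(p;y)$.

**Lemma 3.** *For $t\le T$ and sufficiently small $\lambda$,*
$$\|\psi\|^2\le C\epsilon,\qquad\sum_y|j(x;y)|^2\le \frac{C\epsilon}{T^2},\qquad\sum_p|\nabla\psi(p;y)|^2\le\frac{C\epsilon}{T^{3/2}},$$
$$\lambda L|\psi(x,0;x)|\le\frac{C\epsilon}T,\qquad\sum_{x,y}|\psi(x,n;y)|^2\le\frac{\epsilon^2}T\quad(n=L-1,L).$$
*In addition,*
$$\frac1T\int_0^Tdt\sum_{n=2}^{L-1}(n-1)\sum_y|\psi(x,n;y)|^2\ge c\epsilon .\tag{9}$$

The proof is in Appendix B. We choose $\epsilon_0$ so that $\|\psi\|\le1/2$.

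### C. Many pairs

Lemma 3 alone is not enough, because the ring can contain several pairs. We control all of them with the unnormalized trial state
$$\Psi(p_1,\dots,p_M;y_1,\dots,y_M)=\mathrm{per}\,[\psi(p_i;y_k)]_{i,k=1}^M$$
on the allowed configurations, with amplitude $1$ for $M=0$. At $t=0$, it is the initial state.

Differentiating the permanent and using (8) gives the free motion of all defects and magnons, plus a source term. The source is exactly the creation part of $\lambda V\Psi$. The residual $(H-i\partial_t)\Psi$ therefore consists of the moves forbidden by exclusion, the term $\nu Z\Psi$, and the annihilation part of $\lambda V\Psi$.

All these terms are estimated in the same way. The norm in the $M$-pair sector is $1/M!$ times the $\ell^2$ norm over ordered lists. Expand the permanent into its $M!$ products, apply the triangle inequality, and drop all constraints except the contact in question. There are at most $CM^2$ choices of the two objects in contact. A contact term thus has norm at most $CM^2\Gamma\|\psi\|^{M-2}$, where $\Gamma$ is the norm of the two factors involved. The sum over $M\ge2$ is at most $C\Gamma$.

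By translation invariance, $\sum_{n,y}|\psi(x,n;y)|^2=\|\psi\|^2/L$ for each $x$. There are four kinds of terms.

*(a) A blocked bubble.* If $\mathsf R$ is followed by $1$ or $\mathsf L$, the term with $n\to n+1$ is missing, and $Z$ is nonzero. Both contributions lie in the range of $Z$. For both,
$$\Gamma^2\le\|\psi\|^4/L\le C\epsilon^2/T .$$
A single bubble with $n=L-1$ blocks itself. Lemma 3 gives the same bound for that case.

*(b) A blocked upper magnon.* If a neighbor of an upper $1$ is occupied, the current $j$ through that bond is missing. Here
$$\Gamma^2\le\|\psi\|^2\sum_y|j(x;y)|^2\le C\epsilon^2/T^2 .$$

*(c) Adjacent lower magnons.* Let $\Phi(y,y')$ denote the permanent as a function of their two positions. The residual for this bond is
$$\tfrac\mu2\big[\Phi(y+1,y+1)+\Phi(y,y)-\Phi(y,y+1)-\Phi(y+1,y)\big].$$
This is $\mu/2$ times the permanent with both columns replaced by $\nabla\psi(\cdot\,;y)$. The cancellation is the one familiar from Dyson's spin-wave theory [20]. Hence
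$$\Gamma^2\le L\Big(\sum_p|\nabla\psi(p;y)|^2\Big)^2\le C\epsilon^2/T^2 .$$

*(d) Pair annihilation.* Expanding the larger permanent along its new row and column gives
$$\lambda\sum_{x\ \rm empty}\Big[\psi(x,0;x)\,\mathrm{per}+\sum_{i,k}\psi(p_i;x)\,\psi(x,0;y_k)\,\mathrm{per}^{(i,k)}\Big],$$
where $\mathrm{per}^{(i,k)}$ omits row $i$ and column $k$. The first term has total norm at most $C\lambda L|\psi(x,0;x)|\le C\epsilon/T$.

For the second term, the kernel $\sum_x|\psi(p;x)||\psi(x,0;y)|$ has Hilbert-Schmidt norm at most $\|\psi\|^2$. Its norm in sector $M\ge1$ is therefore at most $\lambda M\|\psi\|^{M+1}$. The total is at most $C\lambda\epsilon\le C\epsilon/T$, since $\lambda T\le1$.

In summary, the residual is $f_0+\nu f_1+r'$, with all three vectors independent of $\nu$, and
$$f_0,f_1\in\mathrm{Ran}\,Z,\qquad\|f_0\|^2+\|f_1\|^2\le C\epsilon^2/T,\qquad\|r'\|\le C\epsilon/T .$$

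The triangle inequality suffices for $r'$, but not for the collisions in (a). For those we use Lemma 1 a second time, with $(\mu,N)$ replaced by $(\nu,Z)$. Since $Z$ has nonnegative integer eigenvalues, its hypothesis holds for $f_0$ and $f_1$ with $\alpha=C\epsilon^2/T$. Duhamel's formula then gives
$$\int_0^1d\nu\,\|e^{-iHt}\Psi(0)-\Psi(t)\|^2\le C\epsilon^2,\qquad t\le T.\tag{10}$$

### D. Loss of local order

The observable $m$ is a projector, and its unperturbed expectation is zero. Hence
$$\Delta(t)\ge\tfrac12\|m\Psi(t)\|^2-\|e^{-iHt}\Psi(0)-\Psi(t)\|^2-Ce^{-T}.$$
A bubble $(x,n)$ places a $\mathsf B$ at the origin for $n-1$ values of $x$. Keeping only $M=1$, Eq. (9) shows that the time average of $\|m\Psi\|^2$ is at least $c\epsilon$.

By (10) and Markov's inequality, the time average of the second term is at most $c\epsilon/4$ outside a set of $\nu$ of measure $C\epsilon$. The last term vanishes as $\lambda\to0$. This proves Theorem 3. ∎

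Now fix $\epsilon$ so small that the exceptional set has measure at most $1/2$. The theorem has the following consequences.

First, the exponent $4/5$ cannot be raised in Theorem 1. If it could, the left side of (3), with $I=[-1/4,1/4]$ and this $T$, would tend to zero for every $\nu$. By dominated convergence its $\nu$-integral would tend to zero, contradicting (7).

Second, the effect occurs for fixed Hamiltonians. Fix $\mu$ and any sequence $\lambda_n\to0$. The set of $\nu$ for which (7) holds for infinitely many $n$ has measure at least $1/2$.

Third, the tower can be given any spacing $\Omega$. Add a field $F$ that assigns energy $\Omega$ to an upper $1$, $\Omega/2$ to each hole, and $-\Omega$ to a lower $1$. It commutes with $H$ and $m$ and annihilates the initial state, so $\Delta$ is unchanged. The upper-leg operator $\sum_x|1\rangle\langle0|_x$ then generates a tower of spacing $\Omega$ from the initial state, and obeys the restricted spectrum-generating algebra on it.

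For such towers, Eq. (3) of Ref. [9] states that $|\Delta(t)|\le\lambda(c_0+c_1t)$ in $d=1$. This would give $\Delta=O(\lambda^{1/5})$ up to time $T$, contradicting (7). That bound therefore cannot hold in the generality stated there.

Finally, the result does not rely on the simple structure of the invariant subspace. We may add to $K$ any translation-invariant finite-range term $K'=\sum_xZ_xk'_xZ_x$. It satisfies
$$|\langle\phi|K'|\Psi\rangle|\le C\langle\phi|Z|\phi\rangle^{1/2}\|Z\Psi\|,$$
so Lemma 1 controls its residual exactly as in (a).

## V. Conclusions

For towers spanned by product states, the Lieb-Robinson estimate of Ref. [6] can be replaced at typical couplings by a golden-rule estimate over the light cone. In three or more dimensions this doubles the lifetime exponent, and in two it does so up to a logarithm. In one dimension the slow magnons of the tower lower the exponent from $1$ to $4/5$, and the ladder shows that this reduction is real. None of the proofs assumes chaos or eigenstate thermalization.

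Several questions remain open. We have not proved optimality in $d\ge2$. Our method does not cover the entangled scars of the PXP and AKLT chains. Theorem 3 establishes a departure from the scar by an amount independent of $\lambda$, and does not describe the later approach to equilibrium.

For the spin-1 XY chain itself we have only the lower bound. We conjecture that $4/5$ is its true exponent when the third-neighbor coupling is nonzero. The nearest-neighbor chain may live longer, because of its hidden SU(2) symmetry [21].

## Appendix A: Proof for the spin-1 XY model

Change the sign of $|-\rangle$ on one sublattice. All operators remain periodic. The tower takes the form of Sec. II A, with $\mathcal S=\mathrm{span}\{|+\rangle,|-\rangle\}$ and hole $|0\rangle$. Up to a constant,
$$H_0=K+\mu N_h+F,\qquad\mu=-D,$$
where $K$ is the XY exchange and $F=h\sum_xS^z_x$.

A term of $K$ on a pair $e$ annihilates the symmetric states in $\mathcal S\otimes\mathcal S$. It connects $|00\rangle$ to the singlet $|s\rangle$ with amplitude $\pm\sqrt2J_e$, and otherwise conserves the number of holes.

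Section III A and Lemma 2 apply unchanged, with $N_h$ in place of $N$ in $\tilde H$. However, averaging over $\mu$ now controls only vectors containing holes. We remove the magnon term of Lemma 2 by correcting the trial state, in the spirit of hypocoercivity [22].

For a nearest-neighbor bond, define
$$b_e=\pm\frac{\mathcal U^\dagger\,|00\rangle\langle s|_e\,\mathcal U}{\sqrt2J_e},\qquad\beta=\sum_eb_e\chi_e ,$$
with the sign of the amplitude above. Let $\mathcal P$ project onto configurations without holes. Only the term of $\tilde K$ on $e$ can remove both holes from $b_e\chi_e$, so
$$\mathcal P\tilde K\beta=\sum_e\Pi_e\chi_e .$$
Different bonds give orthogonal hole patterns. Lemma 2 therefore yields
$$\|\beta\|^2+\|\dot\beta\|^2\le CL^dg_d(T).$$
Both vectors have exactly two holes and a bounded number of excitations.

We also need
$$\|\tilde K\beta\|\le C\|\beta\|,\qquad\|W\beta\|\le CL^{d/2}\|\beta\| .\tag{A1}$$
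Group the local terms as $\tilde K=\sum_xk_x$ and $W=\sum_xw_x$. Let $Q_x$ project onto configurations with an excitation in the support of $k_x$ or $w_x$. Since $k_x|u\rangle=0$ and $\langle u|w_x|u\rangle=0$,
$$k_x=Q_xk_xQ_x,\qquad w_x=Q_xw_x+(1-Q_x)w_xQ_x .$$
For any $\phi$ with a bounded number of excitations, $\sum_x\|Q_x\phi\|^2\le C\|\phi\|^2$. Cauchy-Schwarz then gives
$$|\langle\phi|\tilde K|\beta\rangle|\le C\|\phi\|\|\beta\|,\qquad|\langle\phi|W|\beta\rangle|\le CL^{d/2}\|\phi\|\|\beta\| .$$
Taking $\phi=\tilde K\beta$ and $\phi=W\beta$ proves (A1).

The trial vector $|u\rangle-\lambda\beta$ has residual
$$\lambda\big[\xi-(1-\mathcal P)\tilde K\beta+i\dot\beta\big]-2\lambda\mu\beta+\lambda\rho-\lambda^2W\beta .$$
The bracket and $\beta$ are independent of $\mu$, lie in the range of $1-\mathcal P\le N_h$, and have squared norm at most $CL^dg_d(T)$. Lemma 1 applies to each of them, and the prefactor $\mu$ is bounded on $I$. The term $\rho$ is treated as before.

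By (A1), the last term contributes at most $C\lambda^4T^{2d+2}g_d(T)$ to $\delta^2$. This is at most $C\lambda^2T^{d+1}g_d(T)$, because $\lambda^2T^{d+1}\le1$. Replacing the trial vector by $|u\rangle$ at times $0$ and $t$ costs only $C\lambda^2L^dg_d(T)$. This proves (3), and the dyadic argument of Sec. III D proves (4). ∎

## Appendix B: Estimates for one pair

### 1. Reduction to a half-line

Write
$$\psi(x,n;y)=\frac1L\sum_ke^{ik(x-y)}\hat\psi_k(n),\qquad\omega=1-\cos k,$$
and denote $L^{-1}\sum_k$ by $\langle\cdot\rangle_k$. After a change of phase on the components $n\ge1$, Eq. (8) gives
$$\hat\psi_k=-i\lambda\phi,\qquad\phi(t)=\int_0^te^{-iJs}e_0\,ds .$$
Here $e_n$ are the basis vectors of the half-line, and $J$ is the Jacobi matrix with
$$J_{00}=2\mu\omega,\qquad J_{01}=\sqrt\omega,\qquad J_{nn}=\mu(2+\omega),\qquad J_{n,n+1}=1\quad(n\ge1).$$

For $\mathrm{Im}\,z>0$, let $\zeta$ be the root of $\zeta+\zeta^{-1}=\mu(2+\omega)-z$ with $|\zeta|<1$. The resolvent elements $G_n=\langle e_n|(J-z)^{-1}|e_0\rangle$ are
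$$G_0=\frac1{2\mu\omega-z-\omega\zeta},\qquad G_n=\sqrt\omega\,(-\zeta)^nG_0\quad(n\ge1).$$
Since $|\mu(2+\omega)|\le1$, the interval $[-1/2,1/2]$ lies strictly inside the band. For $|z|\le1/2$ we therefore have
$$\mathrm{Im}\,\zeta\ge c,\qquad|\zeta|\ge1-C\,\mathrm{Im}\,z .$$
Taking the imaginary part of $1/G_0$ shows that $|G_0(i\eta)|\le C/(\eta+\omega)$ for $0<\eta\le1/2$. For larger $\eta$, the same bound follows from $|G_0|\le1/\eta$.

Let $\sigma$ be the spectral measure of $J$ in $e_0$. Using $1+zG_0=\omega(2\mu-\zeta)G_0$, we obtain
$$\begin{aligned}
\sigma(|E|\le\eta)&\le2\eta\,\mathrm{Im}\,G_0(i\eta)\le \frac{C\eta}{\eta+\omega},\\
\sigma(|E|>\eta)&\le2\,|1+i\eta G_0(i\eta)|\le \frac{C\omega}{\eta+\omega}.
\end{aligned}\tag{B1}$$

### 2. Upper bounds

Let $t\le T$ and $w=\omega+1/T$. The spectral theorem gives
$$\|\phi\|^2\le\int\min(T^2,4/E^2)\,d\sigma\le5T\,\mathrm{Im}\,G_0(i/T)\le CT/w .$$
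Summing the first bound of (B1) over dyadic energy shells gives
$$|\phi_0|\le\int\min(T,2/|E|)\,d\sigma\le C\sum_{j\ge0}\frac1{2^j/T+\omega}\le CT^{1/8}w^{-7/8}.$$
Since $J\phi=i(e^{-iJt}-1)e_0$, the second bound of (B1) gives
$$|2\mu\omega\phi_0+\sqrt\omega\,\phi_1|\le T\int_0^{2/T}\sigma(|E|>\eta)\,d\eta\le C\min(1,\sqrt{\omega T}).$$
Hence $|\phi_1|\le Cw^{-1/2}+\sqrt\omega\,|\phi_0|$. At $\omega=0$, we simply have $\phi_1=0$.

For $L\ge T$ and fixed $a>1/2$, we have $\langle w^{-a}\rangle_k\le CT^{a-1/2}$. It follows that
$$\begin{gathered}
\langle\|\phi\|^2\rangle_k\le CT^{3/2},\qquad\langle\omega|\phi_0|^2+|\phi_1|^2\rangle_k\le CT^{1/2},\\
\langle\omega\|\phi\|^2\rangle_k\le CT,\qquad\langle|\phi_0|\rangle_k\le CT^{1/2}.
\end{gathered}\tag{B2}$$
With Parseval's identity and $\lambda^2=\epsilon T^{-5/2}$, these are the first four bounds of Lemma 3.

For the fifth, $J$ is tridiagonal with $\|J\|\le4$. For $n\ge L-1$ and large $C_0$, this gives
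$$|\phi_n|\le T\sum_{j\ge n}\frac{(4T)^j}{j!}\le Te^{-T}.$$
The resulting bound $\lambda^2LT^2e^{-2T}$ is below $\epsilon^2/T$ once $\lambda$ is small.

### 3. Lower bound

Let $\eta=\Lambda/T$, where $\Lambda\ge1$ is a constant to be chosen, and let $T$ be large. Plancherel's theorem gives
$$\int_0^\infty e^{-2\eta t}|\phi_n(t)|^2dt=\frac1{2\pi}\int\frac{|G_n(E+i\eta)|^2}{E^2+\eta^2}\,dE .$$
Restrict to $|E|\le\eta$, $\eta\le\omega\le4\eta$, and $1\le n\le1/\eta$. Then $|G_0|\ge c/\eta$ and $|\zeta|^n\ge c$, so the right side is at least $c\eta^{-2}$. The chosen momenta make up a fraction at least $c\sqrt\eta$ of all momenta. Hence
$$\mathcal I(t)=\sum_{2\le n\le1/\eta}(n-1)\langle|\phi_n(t)|^2\rangle_k$$
satisfies
$$\int_0^\infty e^{-2\eta t}\,\mathcal I(t)\,dt\ge c\eta^{-7/2},$$
with $c$ independent of $\Lambda$.

It remains to discard times beyond $T$. The function $\|\phi(t)\|$ is subadditive in $t$, so (B2) gives $\mathcal I(t)\le C\eta^{-1}t^2T^{-1/2}$ for $t\ge T$. These times contribute at most $Ce^{-\Lambda}\eta^{-7/2}$ to the integral. Fixing $\Lambda$ large, we conclude that
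$$\int_0^T\mathcal I(t)\,dt\ge cT^{7/2}.$$
Since $1/\eta<L$, multiplying by $\lambda^2/T$ gives (9). ∎
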